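\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amscd}
\begin{document}
\title{\textbf{A short proof of the Hard Lefschetz inequalities for stringy
Hodge numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\footnotesize\textbf{Abstract}}
\end{center}
{\footnotesize Schepers proved the inequalities
$h_{st}^{p,q}\leq h_{st}^{p+1,q+1}$, $p+q\leq d-2$, for projective Gorenstein
canonical threefolds, and for projective $d$-folds with isolated Gorenstein
singularities of large discrepancy. We deduce his theorem from an elementary
congruence for the stringy $E$-function and the Gysin sequence of one
hyperplane section. The proof needs neither the mixed Hodge theory of the
exceptional divisor, nor the theorems of de Cataldo and Migliorini, nor a
terminal model. It also shows that the inequality in bidegree $(p,q)$ only
requires discrepancies $\geq\min(p,q)$.}

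\section{Introduction}

\noindent\textbf{1.1.} Batyrev \cite{Batyrev} attached to a projective variety
$Y$ with Gorenstein canonical singularities a rational function
$E_{st}(Y;u,v)$. When it is a polynomial, its coefficients define, up to sign,
the stringy Hodge numbers $h^{p,q}_{st}(Y)$. For smooth $Y$ of dimension $d$
these are the ordinary Hodge numbers, and the Hard Lefschetz Theorem gives
\[ h_{st}^{p,q}(Y)\leq h_{st}^{p+1,q+1}(Y)\qquad\text{for } p+q\leq d-2. \]
For singular $Y$ this can fail, as Musta\c{t}\u{a} and Payne \cite{MP}
discovered; further examples are in \cite{Payne}, \cite{Schepers} and
\cite{Dais}. Stringy Hodge numbers can even be negative \cite{SU}.

\bigskip
\noindent\textbf{1.2.} Our aim is a simple proof of the following positive
result of Schepers.

\medskip
\noindent\textbf{Main theorem} (\cite{Schepers})\textbf{.} \textsl{Let $Y$ be a
projective variety of dimension $d$ with Gorenstein canonical singularities,
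and expand $E_{st}(Y;u,v)=\sum_{i,j\geq0}b_{i,j}u^iv^j$. Suppose that
\begin{itemize}
\item $d=3$, or
\item $d\geq4$, the singularities are isolated, and on some log resolution
every discrepancy coefficient exceeds $\lfloor\frac{d-4}{2}\rfloor$.
\end{itemize}
Then $(-1)^{i+j}b_{i,j}\leq(-1)^{i+j}b_{i+1,j+1}$ whenever $i+j\leq d-2$. Hence
the inequalities of 1.1 hold when $E_{st}(Y;u,v)$ is a polynomial.}

\bigskip
\noindent\textbf{1.3.} The proof in \cite{Schepers}, which is the only earlier
one that I know, takes place on a log resolution $X$ with exceptional divisor
$D$. It has three ingredients.
\begin{enumerate}
\item A description of the $b_{i,j}$ by the kernels of $H^k(X)\to H^k(D)$, due
to Schepers and Veys \cite{SV}. It rests on the surjectivity of these maps for
$k\geq d$ and on the weight spectral sequence of $D$.
\item A Hard Lefschetz Theorem of de Cataldo and Migliorini
\cite{dCM1,dCM2} for the pullback to $X$ of an ample class on $Y$.
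\item For threefolds, Reid's theorem \cite{Reid} on the existence of a crepant
terminal model, which reduces the problem to isolated singularities.
\end{enumerate}
We use none of these. The point is to apply Batyrev's duality \emph{before}
expanding $E_{st}$, and to keep the open strata. The intersections of
exceptional components then drop out for reasons of dimension. What remains is
the cohomology of $Y$ itself in degrees $\geq d$, plus a term of the correct
sign. Above degree $d$, the cohomology of $Y$ is a quotient of that of a
general hyperplane section, and this section is either smooth or a surface
with Du Val singularities.

\bigskip
\noindent\textbf{1.4.} Several steps have precedents. For $d\geq4$, under the
hypothesis of the main theorem, the formulas (4) below are
\cite[Proposition 3.4]{SV}, where they are deduced from ingredient 1. For
isolated singularities, the purity in Proposition 3.3 is a theorem of
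Steenbrink \cite[Theorem (1.13)]{Steenbrink}. As I recall, the idea of proving
it with a hyperplane section is due to Ogus, although I have not verified this
attribution. Weak Lefschetz theorems for Gysin maps of singular varieties are
well known; see \cite[Section 2]{GL}. The affine complement of a hyperplane
section is also used in \cite[2.1]{SV}, following \cite{dCM2}, and Olano
\cite{Olano} uses hyperplane sections to study nonnegativity for fourfolds.
The contribution of this note is the direct route through Lemma 3.2, the
treatment of threefolds without changing the model, and the slightly stronger
Theorem 3.1.

Section 2 collects definitions and classical facts, Section 3 contains the
proof, and Section 4 has two illustrations.

\section{Stringy Hodge numbers}

\noindent\textbf{2.1.} Varieties are complex and irreducible, cohomology has
complex coefficients, and $w:=uv$. The Hodge-Deligne polynomial of an algebraic
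set $Z$ is
\[ H(Z)=H(Z;u,v):=\sum_{k,p,q}(-1)^kh^{p,q}(H^k_c(Z))\,u^pv^q. \]
It is additive over decompositions into locally closed subsets, and has degree
at most $\dim Z$ in each variable. If $Z$ is smooth and projective of pure
dimension $n$, Poincar\'e duality gives $w^nH(Z;u^{-1},v^{-1})=H(Z)$.

\bigskip
\noindent\textbf{2.2.} Let $Y$ be a normal projective variety of dimension $d$
that is Gorenstein, in the sense that $K_Y$ is Cartier. Let $f:X\to Y$ be a log
resolution, with exceptional components $D_l$, $l\in I$. The discrepancy
coefficients are the integers $a_l$ in $K_X-f^*K_Y=\sum_l a_lD_l$. We assume
that $Y$ is canonical, that is, all $a_l\geq0$. For $J\subset I$ put
$D_J:=\bigcap_{l\in J}D_l$ and
$D_J^\circ:=D_J\setminus\bigcup_{l\notin J}D_l$, where $D_\emptyset=X$. The
stringy $E$-function is
\[ E_{st}(Y;u,v):=\sum_{J\subset I}H(D_J^\circ)\prod_{l\in J}q_l,
\qquad q_l:=\frac{w-1}{w^{a_l+1}-1}. \]
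It is independent of $f$ \cite[Theorem 3.4]{Batyrev} and has an expansion
$\sum b_{i,j}u^iv^j$ in $\mathbb{Z}[[u,v]]$. In the polynomial case one sets
$h_{st}^{i,j}(Y):=(-1)^{i+j}b_{i,j}$. Batyrev's duality
\cite[Theorem 3.7]{Batyrev} reads
\begin{equation}
E_{st}(Y;u,v)=w^dE_{st}(Y;u^{-1},v^{-1}). \tag{1}
\end{equation}
Indeed, additivity gives $E_{st}=\sum_JH(D_J)\prod_{l\in J}(q_l-1)$, and
inverting $u$ and $v$ multiplies $H(D_J)$ by $w^{|J|-d}$ and $q_l-1$ by
$w^{-1}$.

\bigskip
\noindent\textbf{2.3.} Let $\Sigma$ be the singular locus of $Y$. \emph{From
now on we choose $f$, by Hironaka's theorem, with $X$ projective and
$D_\emptyset^\circ=f^{-1}(Y\setminus\Sigma)\cong Y\setminus\Sigma$.}

This choice preserves lower bounds on discrepancies, for the following standard
reason. Suppose that another log resolution $f':X'\to Y$ has all its
discrepancy coefficients $\geq a\geq0$. The birational map
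$g:X\dashrightarrow X'$ is defined at the generic point of $D_l$, and sends it
into $f'^{-1}(\Sigma)$, hence into an exceptional component of $f'$. Near that
point
\[ K_X-f^*K_Y=(K_X-g^*K_{X'})+g^*(K_{X'}-f'^*K_Y). \]
The first summand is effective and the second has multiplicity $\geq a$ along
$D_l$. So $a_l\geq a$.

\bigskip
\noindent\textbf{2.4.} We shall use four classical facts. The letter $\eta$
denotes the hyperplane class of a projective embedding.
\begin{enumerate}
\item[(A)] \emph{Mixed Hodge structures} (\cite{Deligne}; see also \cite{PS}).
The cohomology groups of varieties and of pairs carry functorial mixed Hodge
structures, and the numbers $h^{p,q}$ are additive in short exact sequences.
If $Y$ is projective, then $H^k(Y)$ has weights $\leq k$, and cup product with
$\eta$ is a morphism of type $(1,1)$. For a smooth divisor $T$ in a smooth
projective variety $X$, the group $H^k(X,X\setminus T)\cong H^{k-2}(T)(-1)$ is
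pure of weight $k$.
\item[(B)] \emph{Affine vanishing} \cite[Theorem 3.1.13]{Lazarsfeld}. An affine
variety $V$, singular or not, has $H^k(V)=0$ for $k>\dim V$.
\item[(C)] \emph{Hard Lefschetz.} If $S$ is smooth and projective, then
$\eta:H^{k-2}(S)\to H^k(S)$ is onto for $k>\dim S$.
\item[(D)] \emph{Tubular neighbourhoods} \cite[Part I, 1.11]{GM}. Let
$Y\subset\mathbb{P}^r$ be a projective variety. A general hyperplane $L$ is
transverse to a Whitney stratification of $Y$. Then $S=Y\cap L$ has a
neighbourhood in $Y$ homeomorphic to the restriction to $S$ of the normal
bundle of $L$, with $S$ as zero section.
\end{enumerate}
For isolated singularities $S$ lies in the smooth locus, and (D) is the usual
tubular neighbourhood theorem.

\section{Proof of the main theorem}

\noindent\textbf{3.1.} We prove the inequalities one at a time, in the
following form.

\medskip
\noindent\textbf{Theorem.} \textsl{Let $Y$ be a projective variety of dimension
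$d\geq3$ with Gorenstein canonical singularities, which are isolated if
$d\geq4$. Let $i,j\geq0$ with $i+j\leq d-2$. If on some log resolution all
discrepancy coefficients are $\geq\min(i,j)$, then}
\[ 0\leq(-1)^{i+j}b_{i,j}\leq(-1)^{i+j}b_{i+1,j+1}. \]

\noindent\textbf{Remark.} This contains the main theorem. Discrepancy
coefficients are integers, and $i+j\leq d-2$ implies
$\min(i,j)\leq\lfloor\frac{d-4}{2}\rfloor+1$. For $d=3$ we have $\min(i,j)=0$,
so the condition is automatic.

\medskip
Throughout this section $Y$ is as in the first sentence of the theorem. For an
algebraic set $Z$ of dimension at most $d$, put
\[ P(Z):=w^dH(Z;u^{-1},v^{-1}). \]
By 2.1, $P$ is additive and \emph{$P(Z)$ is a polynomial divisible by
$w^{d-\dim Z}$}.

\bigskip
\noindent\textbf{3.2. Lemma.} \textsl{Let $a\geq0$ be an integer such that all
$a_l\geq a$ and $\Sigma$ has codimension at least $a+2$. Then, in
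$\mathbb{Z}[[u,v]]$,}
\begin{equation}
E_{st}(Y;u,v)\equiv P(Y)+\sum_{l\in I}w^{a_l+1}H(D_l)\pmod{w^{a+2}}. \tag{2}
\end{equation}

\noindent\textit{Proof.} Inserting the definition of $E_{st}$ in the right side
of (1) gives
\[ E_{st}(Y;u,v)=\sum_{J\subset I}P(D_J^\circ)\prod_{l\in J}
w^{a_l}\,\frac{1-w}{1-w^{a_l+1}}. \]
Each fraction is a power series in $w$ with constant term $1$. We reduce the
summands modulo $w^{a+2}$.
\begin{itemize}
\item For $J=\emptyset$ the summand is $P(Y)-P(\Sigma)\equiv P(Y)$.
\item For $J=\{l\}$ the polynomial $w^{a_l}P(D_{\{l\}}^\circ)$ is divisible by
$w^{a+1}$, so the fraction can be omitted. Since $D_l\setminus D_{\{l\}}^\circ$
has dimension at most $d-2$, the summand is congruent to
$w^{a_l}P(D_l)=w^{a_l+1}H(D_l)$.
\item For $|J|\geq2$ the summand is divisible by $w^{|J|(a+1)}$, and hence by
$w^{a+2}$. \hfill$\blacksquare$
\end{itemize}

\medskip
\noindent\textbf{3.3. Proposition.} \textsl{Embed $Y$ in $\mathbb{P}^r$.
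\begin{enumerate}
\item[(a)] For $k>d$, the group $H^k(Y)$ is pure of weight $k$.
\item[(b)] For $k\geq d$, the map $\eta:H^k(Y)\to H^{k+2}(Y)$ is onto.
\end{enumerate}}

\noindent\textit{Proof.} Let $L$ be a general hyperplane, $S:=Y\cap L$ and
$T:=f^{-1}(S)$. By Bertini's theorems, $T\to S$ is a resolution of the
irreducible variety $S$. We claim that
\begin{enumerate}
\item[(i)] $f^*:H^\bullet(S)\to H^\bullet(T)$ is injective;
\item[(ii)] $\eta:H^{k-2}(S)\to H^k(S)$ is onto for $k\geq d$.
\end{enumerate}
If $\Sigma$ is finite, then $S\cong T$ is smooth, so (i) is trivial and (ii) is
(C).

Otherwise $d=3$. Then $S$ is a normal surface, and it is canonical since
$K_T-f^*K_S=\sum a_lD_l|_T$ by adjunction. Canonical (Du Val) surface
singularities are quotient singularities \cite[Proposition 4.18]{KM}, so
$H^\bullet(S)$ satisfies Poincar\'e duality. As $T\to S$ has degree one, $f^*$
preserves the cup product pairing, and (i) follows. By duality, (ii) says that
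$\eta$ is injective on $H^0(S)$, which is clear, and on $H^1(S)$. By (i) it is
enough to see that $f^*\eta$ is injective on $H^1(T)$. The kernel is a Hodge
substructure, so if it is nonzero it contains a holomorphic $1$-form
$\alpha\neq0$. But the Fubini-Study form $\omega$ pulls back to a form that is
semipositive on $T$ and positive on a dense open set. Thus
$\sqrt{-1}\int_T\alpha\wedge\bar\alpha\wedge f^*\omega>0$, a contradiction. The
claim is proved.

By (D) and the Thom isomorphism, $H^\bullet(Y,Y\setminus S)$ is a free
$H^\bullet(S)$-module on one generator of degree $2$. As $S$ is connected, any
nonzero class of degree $2$ is a generator. We take the restriction $\theta$ of
the Thom class of $L\subset\mathbb{P}^r$, which is nonzero because $f^*\theta$
is the Thom class of $T\subset X$. We obtain a commutative diagram
\[ \begin{CD}
H^{k-2}(S) @>{\cup\,\theta}>{\cong}> H^k(Y,Y\setminus S) @>>> H^k(Y)\\
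@V{f^*}VV @VV{f^*}V @.\\
H^{k-2}(T) @>{\cup\,f^*\theta}>{\cong}> H^k(X,X\setminus T). @.
\end{CD} \]
The composite $\gamma$ of the top row is the Gysin map, and it commutes with
$\eta$. Since $Y\setminus S$ is affine, (B) and the exact sequence of the pair
show that \emph{$\gamma$ maps onto $H^k(Y)$ for $k>d$}.

By (i) and the diagram, $H^k(Y,Y\setminus S)$ is a mixed Hodge substructure of
$H^k(X,X\setminus T)$. So it is pure of weight $k$ by (A), and for $k>d$ so is
its quotient $H^k(Y)$. This proves (a). For $k\geq d$, (ii) gives
\[ H^{k+2}(Y)=\gamma\bigl(H^k(S)\bigr)=\gamma\bigl(\eta H^{k-2}(S)\bigr)
\subset\eta H^k(Y), \]
which proves (b). \hfill$\blacksquare$

\bigskip
\noindent\textbf{3.4.} \textit{Proof of Theorem 3.1.} For $p+q\leq d$ put
$c_{p,q}:=h^{d-p,d-q}(H^{2d-p-q}(Y))$. A weight $k\geq d$ cannot occur in
$H^n(Y)$ for $n<k$, by (A), or for $n>k$, by Proposition 3.3 (a). Therefore
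\begin{equation}
P(Y)=\sum_{p+q\leq d}(-1)^{p+q}c_{p,q}u^pv^q+(\text{terms of degree}>d).
\tag{3}
\end{equation}
Let $a:=\min(i,j)$. By 2.3 all $a_l\geq a$. Moreover $\Sigma$ has codimension
at least $a+2$: either $\Sigma$ is finite and $a+2\leq d$, or $d=3$, in which
case $a=0$ and we use normality. So Lemma 3.2 applies. The monomial $u^iv^j$ is
not divisible by $w^{a+1}$, and $u^{i+1}v^{j+1}$ is not divisible by $w^{a+2}$.
Hence (2) and (3) give
\begin{equation}
\begin{aligned}
(-1)^{i+j}b_{i,j}&=c_{i,j},\\
(-1)^{i+j}b_{i+1,j+1}&=c_{i+1,j+1}+\sum_{l:\,a_l=a}h^{i-a,j-a}(D_l).
\end{aligned} \tag{4}
\end{equation}
Finally $\eta$ has type $(1,1)$, so Proposition 3.3 (b) with $k=2d-i-j-2\geq d$
gives $c_{i+1,j+1}\geq c_{i,j}\geq0$. \hfill$\blacksquare$

\section{Examples}

\noindent\textbf{4.1. Example.} The bound $\min(i,j)$ in Theorem 3.1 cannot be
lowered when $i=j=m\geq2$. To see this we use a weighted projective space of
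the kind that occurs, in the language of reflexive simplices, in \cite{Payne}.
Let $d=3m$ and let $Y=\mathbb{P}(1,\ldots,1,3)$ be the projective cone over the
third Veronese embedding of $\mathbb{P}^{d-1}$. It is Gorenstein. Blowing up
the vertex gives a log resolution with one exceptional component
$\mathbb{P}^{d-1}$, of discrepancy $d/3-1=m-1$. The complement of the vertex is
a line bundle over $\mathbb{P}^{d-1}$, so
\[ E_{st}(Y;u,v)=(w+\cdots+w^d)+\frac{w^d-1}{w^m-1}
=(1+w+\cdots+w^d)+w^m+w^{2m}. \]
Thus $h_{st}^{m,m}=2>1=h_{st}^{m+1,m+1}$, although $2m\leq d-2$. The term $w^m$
is the contribution of the exceptional component in (2). The bound on the
discrepancies keeps such contributions on the larger side of the inequality.

\bigskip
\noindent\textbf{4.2. Example.} Formula (4) applies directly to threefolds that
are singular along a curve. Let $Y=Q\times C$, where $Q\subset\mathbb{P}^3$ is
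the quadric cone and $C$ is a smooth projective curve of genus $g$. Then
$c_{1,0}=c_{2,1}=g$. The resolution $\mathbb{F}_2\times C$ has one exceptional
component $\mathbb{P}^1\times C$, of discrepancy $0$. So (4) gives
$h^{1,0}_{st}=g$ and $h^{2,1}_{st}=2g$, in agreement with the Hodge numbers of
this crepant resolution.

\end{document}
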